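\documentclass{amsart}

\title[Macdonald polynomials as vector-valued characters of $U_q(\mathfrak g)$]{On the realization of Macdonald polynomials of arbitrary root systems as vector-valued characters of $U_q(\mathfrak g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
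\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Macdonald polynomials are defined for every root system, but their realization by Etingof and Kirillov as ratios of vector-valued characters of a quantum group is a construction in type $A$. We determine exactly how far it extends, for characters with values in finite-dimensional modules. It extends to every simple Lie algebra, including $E_6$, $E_7$ and $E_8$, at $t=q^2$. Conversely, a family of vector-valued characters whose ratios are scalar Laurent polynomials always yields Macdonald polynomials, and we list all the parameters that occur. Outside type $A$ the list is finite for each root system, and it has sporadic members in types $B_n$, $C_3$ and $G_2$.
\end{abstract}

\maketitle

\section{Introduction}

To each root system Macdonald \cite{Mac} attached a basis of the Weyl group invariant Laurent polynomials, orthogonal for a weight function with parameters $q$ and $t$. At special parameters these polynomials belong to representation theory. They are Weyl characters when $t=q$, and spherical functions of $p$-adic groups when $q=0$. A basic problem in the subject is to find such interpretations at other parameters.

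In type $A$ this was done by Etingof and Kirillov. Let $\g$ be a complex simple Lie algebra of rank $r$, with roots $R$ and dominant weights $\mathcal P_+$, and let $V_\mu$ be the irreducible $U_q(\g)$-module of highest weight $\mu\in\mathcal P_+$. Let $U$ be a finite-dimensional module. An intertwining operator
\begin{equation}\label{eq:int}
\phi\colon V_\mu\to V_\mu\otimes U,\qquad v_\mu\mapsto v_\mu\otimes u+\cdots,
\end{equation}
is determined by its leading coefficient $u$, which lies in the zero weight space $U[0]$. Its \emph{vector-valued character} is
\[
\Phi^u_\mu(x)=\Tr_{V_\mu}(\phi\cdot x^h)=x^\mu u+\cdots,
\]
where $x^h$ multiplies vectors of weight $\kappa$ by $x^\kappa$. This is a Laurent polynomial with values in $U[0]$.

\begin{theorem}\label{thm:EK}\cite{EK}
Let $\g=\mathfrak{sl}_n$ and $k\geq1$. Let $U$ be the quantum analogue of $S^{n(k-1)}\C^n$, and let $u$ span $U[0]$. Then
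\[
\Phi^u_{\lambda+(k-1)\rho}(x)=P_\lambda(x;q^2,q^{2k})\,\Phi^u_{(k-1)\rho}(x)\qquad(\lambda\in\mathcal P_+).
\]
\end{theorem}

These characters have been studied closely. Venkateswaran \cite{V} expanded them in the Gelfand-Tsetlin basis by restricting the intertwiner to a Levi subalgebra, and Sun \cite{S} used them to derive the branching rule for Macdonald polynomials. In this theory the characters are scalar because $U[0]$ is one-dimensional. For other root systems, realizations by quantum groups come instead from spherical functions on quantum symmetric spaces \cite{N,Le,OS}. For root systems of type $E$, zonal spherical functions reach only the values $k=\frac12$ and $k=1$ of the parameter $t=q^k$.

In this paper we find all analogues of Theorem \ref{thm:EK}. We place no condition on $\dim U[0]$, because the characters can lie on a single line inside a large zero weight space.

To state the results we need two definitions. The first describes the conclusion of Theorem \ref{thm:EK} without mentioning Macdonald polynomials.

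\begin{definition}
An \emph{Etingof-Kirillov family} consists of a finite-dimensional module $U$, a weight $\nu\in\mathcal P_+$, and non-zero intertwiners $V_{\lambda+\nu}\to V_{\lambda+\nu}\otimes U$ for all $\lambda\in\mathcal P_+$, whose characters satisfy $\Phi_\lambda=p_\lambda\Phi_0$ for scalar Laurent polynomials $p_\lambda$.
\end{definition}

The second involves only the rank one subalgebras. We say that a vector has \emph{spin} $j$ for $\mathfrak{sl}_2$ or $U_q(\mathfrak{sl}_2)$ if it lies in a sum of irreducible modules of dimension $2j+1$.

\begin{definition}
A non-zero vector $u\in U[0]$ is \emph{pure of type} $m=(m_1,\dots,m_r)$ if it has spin $m_i$ for the subalgebra attached to the simple root $\alpha_i$, for every $i$.
\end{definition}

The type of a pure vector extends to a Weyl group invariant function $\alpha\mapsto m_\alpha$ on $R$. We put $\rho_m=\frac12\sum_{\alpha>0}m_\alpha\alpha=\sum_im_i\omega_i$. We write $P^{(k)}_\lambda$ for the Macdonald polynomial with parameters $q_\alpha^2$ and $t_\alpha^2$, where $t_\alpha=q_\alpha^{k_\alpha}$. Section \ref{sec:back} gives the conventions.

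\begin{theorem}\label{thm:crit}
If $u$ is pure of type $m$ and $k=m+1$, then
\[
\Phi^u_{\rho_m}=\prod_{\alpha>0}\prod_{j=1}^{m_\alpha}\bigl(x^{\alpha/2}-q_\alpha^{2j}x^{-\alpha/2}\bigr)\,u,
\qquad
\Phi^u_{\lambda+\rho_m}=P^{(k)}_\lambda\,\Phi^u_{\rho_m}\quad(\lambda\in\mathcal P_+).
\]
Conversely, every Etingof-Kirillov family is of this form, up to rescaling the intertwiners.
\end{theorem}

We call $k$ the \emph{parameter} of the family. The value $k=1$ gives the ordinary characters. The next value also occurs in every type.

\begin{theorem}\label{thm:two}
Let $\g$ be any simple Lie algebra, and let $U$ be the $U_q(\g)$-module with the same character as $\Lambda^r\g$. There is a non-zero $u\in U[0]$ such that
\[
\Phi^u_{\lambda+\rho}=P^{(2)}_\lambda\,\prod_{\alpha>0}\bigl(x^{\alpha/2}-q_\alpha^{2}x^{-\alpha/2}\bigr)\,u\qquad(\lambda\in\mathcal P_+).
\]
In particular, the Macdonald polynomials at $t=q^2$ are the ratios $\Phi^u_{\lambda+\rho}/\Phi^u_\rho$.
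\end{theorem}

Our last result is the complete list of parameters. When there are two root lengths we write $k=(k_l,k_s)$ and $m=(m_l,m_s)$, with the long roots first.

\begin{theorem}\label{thm:class}
An Etingof-Kirillov family with parameter $k$ exists exactly in the following cases.
\[
\begin{array}{l|l}
\g & k\\ \hline
A_n & 1,2,3,\dots\\
D_n\ (n\geq4),\ E_6,\ E_7,\ E_8 & 1,\ 2\\
B_n\ (n\geq2),\ C_3 & (1,1),\ (1,2),\ (2,2),\ (2,3)\\
C_n\ (n\geq4),\ F_4 & (1,1),\ (1,2),\ (2,2)\\
G_2 & (1,1),\ (1,2),\ (2,2),\ (2,3),\ (2,4)
\end{array}
\]
Moreover, if $\g=\mathfrak{sl}_n$, $k\geq3$ and $U$ is irreducible, then $U$ is the module of Theorem \ref{thm:EK} or its dual.
\end{theorem}

For $k=(2,3)$ one can take $U$ of highest weight $(n+1,1,\dots,1)$ in type $B_n$, $4\omega_3$ in type $C_3$, and $4\omega_1$ in type $G_2$. For $k=(2,4)$ the highest weight is three times the highest root of $G_2$.

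The proof of Theorem \ref{thm:crit} combines the orthogonality argument of \cite{EK} with a form of Balagovi\'c's restriction theorem \cite{B}. We include proofs of both ingredients. The one deep result we quote is Toledano Laredo's theorem on the monodromy of the Casimir connection, which reduces the existence of pure vectors to the case $q=1$. There we classify them using Gelfand-Tsetlin bases and branching rules.

In type $A$, the characters of Theorem \ref{thm:EK} are the specializations at $t=q^k$ of a single trace function with $t$ independent of $q$ \cite{EK,V}. By Theorem \ref{thm:class}, no other type has an infinite sequence of families to interpolate. We do not classify families with values in infinite-dimensional modules. We leave open whether these give further parameters outside type $A$, such as $k=\frac12$.

\section{Background on Macdonald polynomials and quantum groups}\label{sec:back}

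Let $\h$, $W$ and $\mathcal P$ be the Cartan subalgebra, Weyl group and weight lattice. Normalize the invariant form so that short roots have squared length $2$, and put $q_\alpha=q^{(\alpha,\alpha)/2}$, $q_i=q_{\alpha_i}$ and $[j]_i=(q_i^j-q_i^{-j})/(q_i-q_i^{-1})$. We write $\leq$ for the dominance order. In Sections \ref{sec:back} and \ref{sec:trace} we abbreviate $\langle\mu,\alpha_i^\vee\rangle$ to $\mu_i$.

Let $\K=\C(q)$, and let $\A$ be the group algebra of $\mathcal P$ over $\K$, with basis $x^\mu$. We write $\bar f(x)=f(x^{-1})$, and $[f]_0$ for the constant term of $f$. The orbit sums $M_\lambda$, $\lambda\in\mathcal P_+$, form a basis of $\A^W$.

\begin{definition}\cite{Mac}
For a $W$-invariant function $k\colon R\to\Z_{\geq1}$, put
\[
D_k=\prod_{\alpha\in R}\prod_{j=0}^{k_\alpha-1}(1-q_\alpha^{2j}x^\alpha),\qquad \langle f,g\rangle_k=[f\bar gD_k]_0 .
\]
Then $P^{(k)}_\lambda$ is the element of $M_\lambda+\sum_{\mu<\lambda}\K M_\mu$ orthogonal to all $M_\mu$ with $\mu<\lambda$.
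\end{definition}

These are the polynomials of the admissible pair $(R,R^\vee)$, with Macdonald's $q$ replaced by $q^2$. For $0<q<1$ the form is positive definite on real Laurent polynomials. Hence $P_\lambda^{(k)}$ exists, is unique, and has non-zero norm.

We use the standard generators $E_i,F_i,K_i^{\pm1}$ of $U_q(\g)$, with
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Let $\mathcal U_i$ be the Levi subalgebra generated by $E_i$, $F_i$ and all the $K_j^{\pm1}$. All modules over $U_q(\g)$ and $\mathcal U_i$ are finite-dimensional and of type $1$, with weights in $\mathcal P$. Let $U[0]_{i,j}$ be the space of vectors in $U[0]$ of spin $j$ for $\mathcal U_i$. It is the eigenspace of $F_iE_i$ with eigenvalue $[j]_i[j+1]_i$. The following fact is standard; see for example \cite{B}.

\begin{proposition}\label{prop:hom}
An intertwiner \eqref{eq:int} with leading coefficient $u\in U[0]$ exists if and only if $E_i^{\mu_i+1}u=0$ for all $i$, and it is then unique. The same holds for $\mathcal U_i$, with the single condition indexed by $i$.
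\end{proposition}

The quantum Weyl group operators $T_i$ define an action of the braid group of $W$ on each module, and
\begin{equation}\label{eq:T}
T_i=(-1)^jq_i^{j(j+1)}\quad\text{on }U[0]_{i,j};
\end{equation}
see \cite[Chapters 5 and 39]{Lu}. If $i$ and $i'$ are joined by a single edge, then $T_i$ and $T_{i'}$ are conjugate, so a pure vector has $m_i=m_{i'}$. This is why its type extends to a $W$-invariant function.

We will also work with finite-dimensional $\g$-modules $L$. We write $L_\Lambda$ for the irreducible module of highest weight $\Lambda$. For a root $\alpha$, let $e_\alpha,h_\alpha,f_\alpha$ be the usual $\mathfrak{sl}_2$-triple, and put
\[
C_\alpha=\tfrac12(e_\alpha f_\alpha+f_\alpha e_\alpha).
\]
On vectors of $L[0]$ with spin $j$ for this triple, $C_\alpha$ acts by $j(j+1)$ and the reflection $s_\alpha$ acts by $(-1)^j$. The Casimir connection \cite{MTL}
\[
\nabla=d-\frac{\mathsf h}2\sum_{\alpha>0}(\alpha,\alpha)\,C_\alpha\,\frac{d\alpha}{\alpha}
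\]
is a flat $W$-equivariant connection with fiber $L[0]$ on the regular part of $\h$. We need the zero weight part of the theorem that computes its monodromy.

\begin{theorem}\label{thm:TL}\cite{TL2,TL3,ATL}
Let $U$ be a $U_q(\g)$-module and $L$ the $\g$-module with the same character. Put $q=e^{\pi\sqrt{-1}\,\mathsf h}$ and extend scalars to $\C((\mathsf h))$. Then the monodromy action of the braid group on $L[0]$ is equivalent to the quantum Weyl group action on $U[0]$.
\end{theorem}

\section{The characters attached to a pure vector}\label{sec:trace}

In this section we prove Theorem \ref{thm:crit}. We first describe the span of the vector-valued characters by restricting to the subalgebras $\mathcal U_i$, and then identify individual characters by orthogonality.

Let $\X(U)\subset\A\otimes U[0]$ be the span of the characters $\Phi^u_\mu$. Let $\X_i(U)$ be the corresponding space for $\mathcal U_i$. A trace sees only diagonal blocks, so $\X(U)$ contains the character of every intertwiner $V\to V\otimes U$, whether or not $V$ is irreducible. The same is true of $\X_i(U)$, and therefore $\X(U)\subset\X_i(U)$. Put
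\[
\delta_{i,j}=x^{j\omega_i}\prod_{l=1}^j(1-q_i^{2l}x^{-\alpha_i}).
\]
The next lemma is the rank one computation of \cite{EK}.

\begin{lemma}\label{lem:one}
We have $\X_i(U)=\bigoplus_{j\geq0}\delta_{i,j}\,\A^{s_i}\otimes U[0]_{i,j}$.
\end{lemma}

\begin{proof}
Both sides are additive in the $\mathcal U_i$-module $U$. So we may assume that $U$ is irreducible of spin $j$, with $U[0]=\K u$. By Proposition \ref{prop:hom} there is one character $\Phi_\kappa=x^\kappa u+\cdots$ for each $\kappa\in\mathcal P$ with $\kappa_i\geq j$, and these span $\X_i(U)$.

Let $\phi$ be the intertwiner for $\kappa=j\omega_i$, and put $\tau_l=\Tr(\phi F_i^lx^h)$, which has weight $-l\alpha_i$. The formula for $\Delta F_i$ and the cyclicity of the trace give
\[
\tau_l=q_i^{2l}x^{-\alpha_i}\tau_l+F_i\tau_{l-1}.
\]
Thus $F_i^j\tau_0=\prod_{l=1}^j(1-q_i^{2l}x^{-\alpha_i})\,\tau_j$. Now $F_i^ju\neq0$, and $x^{-j\omega_i}\tau_0$ is a polynomial in $x^{-\alpha_i}$ of degree at most $j$ with constant term $u$. Hence $\tau_0=\delta_{i,j}u$.

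Replacing $\phi$ by $\mathrm{Id}_V\otimes\phi$ multiplies the trace by the character of $V$, and such characters span $\A^{s_i}$. This proves one inclusion. If $V$ is irreducible of highest weight $\kappa-j\omega_i$, the product is $\Phi_\kappa$ plus a combination of $\Phi_{\kappa-\alpha_i},\Phi_{\kappa-2\alpha_i},\dots$. Induction on $\kappa_i$ gives the other inclusion.
\end{proof}

The following is a form of the restriction theorem of \cite{B}.

\begin{proposition}\label{prop:res}
We have $\X(U)=\bigcap_i\X_i(U)$. If $G\in\X(U)$ is supported on weights $\leq\mu$, then $G=\sum_{\kappa\leq\mu}\Phi_\kappa^{u_\kappa}$ for some vectors $u_\kappa$, and $u_\mu$ is the coefficient of $x^\mu$ in $G$.
\end{proposition}

\begin{proof}
Let $0\neq G\in\bigcap_i\X_i(U)$. Let $\kappa$ be maximal in its support, with coefficient $v$. Suppose that $v$ has a non-zero component in $U[0]_{i,j}$. By Lemma \ref{lem:one}, $\kappa-j\omega_i$ is then the top of an $\alpha_i$-string in the support of an $s_i$-invariant polynomial, so $\kappa_i\geq j$. It follows that $\kappa$ is dominant and that $E_i^{\kappa_i+1}v=0$ for all $i$. Thus $\Phi^v_\kappa$ exists.

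Consider the finite set of dominant weights that are $\leq$ some weight in the support of $G$. Subtracting $\Phi_\kappa^v$ from $G$ makes this set strictly smaller. Both statements follow by induction.
\end{proof}

Fix a $W$-invariant function $m\colon R\to\Z_{\geq0}$, and put $k=m+1$ and
\[
\delta=x^{\rho_m}\prod_{\alpha>0}\prod_{j=1}^{m_\alpha}(1-q_\alpha^{2j}x^{-\alpha}).
\]
Since $s_i$ permutes the positive roots other than $\alpha_i$, we have
\begin{equation}\label{eq:delta}
\delta/\delta_{i,m_i}\in\A^{s_i}.
\end{equation}
Note also that $\delta\bar\delta D_1=D_k$.

\begin{lemma}\label{lem:div}
Let $\xi\in U[0]^*$ vanish on $U[0]_{i,j}$ whenever $j\neq m_i$. Then $\xi(G)\in\delta\A^W$ for all $G\in\X(U)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:one} and \eqref{eq:delta}, the rational function $\xi(G)/\delta$ is fixed by every $s_i$. Its denominator therefore divides both $\delta$ and $w_0\delta$, where $w_0$ is the longest element of $W$. These are coprime, since $1-q_\alpha^{2j}x^{-\alpha}$ and $1-q_\beta^{2l}x^{\beta}$ are coprime for positive roots $\alpha,\beta$ and $j,l\geq1$.
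\end{proof}

For $\Psi\in\X(U^*)$ and $\Phi\in\X(U)$, put $(\Psi,\Phi)=[\langle\bar\Psi,\Phi\rangle D_1]_0$, using the pairing of $U^*$ with $U$. The next statement is the generalized Weyl orthogonality of \cite{EK}.

\begin{proposition}\label{prop:orth}
Characters with different highest weights are orthogonal. For a fixed highest weight, the pairing between $U^*$-valued and $U$-valued characters is perfect.
\end{proposition}

\begin{proof}
Let $\Phi$ and $\Psi$ come from $\phi\colon V_\mu\to V_\mu\otimes U$ and $\psi\colon V_\kappa\to V_\kappa\otimes U^*$. Write $V_\kappa=(V')^*$, so that $\psi$ is the transpose of an intertwiner $\psi'\colon U\otimes V'\to V'$. Then
\[
\langle\bar\Psi,\Phi\rangle=\Tr_{V_\mu\otimes V'}(Nx^h),\qquad N=(1\otimes\psi')(\phi\otimes1).
\]
The operator $N$ commutes with $U_q(\g)$. By the orthogonality of Weyl characters, $(\Psi,\Phi)$ is $|W|$ times the trace of $N$ on the invariants of $V_\mu\otimes V'$. There are none unless $\kappa=\mu$.

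If $\kappa=\mu$, let $\iota$ and $\pi$ be the inclusion of the invariant line and the projection onto it. The maps $\phi\mapsto(\phi\otimes1)\iota$ and $\psi'\mapsto\pi(1\otimes\psi')$ are isomorphisms onto $\Hom(\K,V_\mu\otimes U\otimes V')$ and $\Hom(V_\mu\otimes U\otimes V',\K)$. By complete reducibility, composition pairs these two spaces perfectly.
\end{proof}

We can now prove the first theorem of the introduction that is new.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $u$ be pure of type $m$, and put $G=P_\lambda^{(k)}\delta u$. By Lemma \ref{lem:one} and \eqref{eq:delta}, $G$ lies in every $\X_i(U)$. Proposition \ref{prop:res} gives
\[
G=\Phi^u_{\lambda+\rho_m}+\sum_{\kappa<\lambda+\rho_m}\Phi_\kappa^{u_\kappa}.
\]
Let $\Psi$ be a $U^*$-valued character of highest weight $\kappa<\lambda+\rho_m$. Apply Lemma \ref{lem:div} to the module $U^*$ and the functional $u$. We get $\langle\Psi,u\rangle=\delta f$ with $f\in\A^W$. The polynomial $f$ is supported on weights $\leq\kappa-\rho_m<\lambda$, so
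\[
(\Psi,G)=\langle P^{(k)}_\lambda,f\rangle_k=0 .
\]
By Proposition \ref{prop:orth}, every $u_\kappa$ in the sum vanishes. Thus $\Phi^u_{\lambda+\rho_m}=P_\lambda^{(k)}\delta u$, which is the first assertion.

For the converse, take an Etingof-Kirillov family, and let $u$ be the leading coefficient of $\Phi_0$. Apply a functional that does not vanish on $u$ to the identity $\Phi_\lambda=p_\lambda\Phi_0$. This shows that $p_\lambda$ is supported on weights $\leq\lambda$. After rescaling, we may assume that $p_\lambda=x^\lambda+\cdots$ and $\Phi_\lambda=\Phi^u_{\lambda+\nu}$. Modulo $\K u$, the coefficient of $x^{\lambda+\nu-\alpha_i}$ in $\Phi_\lambda$ is then independent of $\lambda$.

We compute this coefficient directly. Suppose $\mu_i\geq1$ in \eqref{eq:int}. The condition $E_i\phi(v_\mu)=0$ shows that the coefficient of $F_iv_\mu$ in $\phi(v_\mu)$ is $-q_i^{\mu_i}[\mu_i]_i^{-1}E_iu$. Hence the coefficient of $x^{\mu-\alpha_i}$ in $\Phi^u_\mu$ is
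\[
u-q_i^{\mu_i}[\mu_i]_i^{-1}F_iE_iu .
\]
The scalar $q_i^{\mu_i}[\mu_i]_i^{-1}$ varies with $\mu_i$, so $F_iE_iu\in\K u$. Thus $u$ is pure of some type $m$.

By Proposition \ref{prop:hom}, $\kappa=\nu-\rho_m$ is dominant. The first part gives $P^{(k)}_{\lambda+\kappa}=p_\lambda P^{(k)}_\kappa$. The $p_\lambda$ are therefore $W$-invariant, and by triangularity they form a basis of $\A^W$. So $P^{(k)}_\kappa\overline{P^{(k)}_\kappa}$ is a combination of the $P^{(k)}_{\lambda+\kappa}$. If $\kappa\neq0$, all of these are orthogonal to $1$, and $P^{(k)}_\kappa$ would have norm zero. Hence $\kappa=0$ and $p_\lambda=P_\lambda^{(k)}$.
\end{proof}

\section{The $q\to1$ limit}

Here we transfer the problem to the Lie algebra and prove Theorem \ref{thm:two}.

Pure vectors of a $\g$-module $L$ are defined just as in the quantum case. If $u\in L[0]$ is pure of type $m$, then $s_iu=(-1)^{m_i}u$, so $W$ preserves the line $\C u$. Conjugating by $W$, we obtain
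\begin{equation}\label{eq:pure}
C_\alpha u=m_\alpha(m_\alpha+1)u\qquad\text{for all }\alpha\in R.
\end{equation}

\begin{proposition}\label{prop:limit}
Let $U$ be a $U_q(\g)$-module and $L$ the $\g$-module with the same character. Then $U$ has a pure vector of type $m$ if and only if $L$ does.
\end{proposition}

\begin{proof}
The module $U$ has a lattice over the local ring at $q=1$ which specializes to $L$. Scale a pure vector of $U$ so that it is a primitive vector of this lattice. Its specialization is a pure vector of $L$ of the same type.

Conversely, let $u\in L[0]$ be pure. By \eqref{eq:pure}, it spans a $W$-stable line subbundle preserved by $\nabla$, with horizontal section
\[
\prod_{\alpha>0}\alpha^{\mathsf h(\alpha,\alpha)m_\alpha(m_\alpha+1)/2}\,u .
\]
The $i$th generator of the braid group is a half turn around $\alpha_i=0$ followed by $s_i$. It acts on this line by $(-1)^{m_i}q_i^{m_i(m_i+1)}$. By Theorem \ref{thm:TL}, the operators $T_i$ have a common eigenvector in $U[0]\otimes_\K\C((\mathsf h))$ with these eigenvalues. The eigenvector equations are linear over $\K$, so they have a non-zero solution in $U[0]$. By \eqref{eq:T} it is pure of type $m$.
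\end{proof}

Vectors with all spins at most one are those for which $\nabla$ reduces to a connection defined by $W$; see \cite[\S9]{TL1}. Exterior powers provide such vectors.

\begin{proposition}\label{prop:wedge}
The line $\Lambda^r\h\subset\Lambda^r\g$ is pure of type $m=1$. If there are two root lengths and $\beta$ is the highest short root, then the top exterior power of $L_\beta[0]$, inside the corresponding exterior power of $L_\beta$, is pure of type $(0,1)$.
\end{proposition}

\begin{proof}
Fix a root $\alpha$ and write $\h=\C h_\alpha\oplus\ker\alpha$. The vector $h_\alpha$ has spin one for $\alpha$, and $\ker\alpha$ consists of invariants. Hence $h_\alpha\wedge\Lambda^{r-1}\ker\alpha$ has spin one.

The non-zero weights of $L_\beta$ are the short roots, each with multiplicity one. If $\alpha$ is long, $L_\beta[0]$ therefore consists of invariants. If $\alpha$ is short, it is the sum of a line of spin one and a space of invariants. The same argument applies.
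\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Propositions \ref{prop:wedge} and \ref{prop:limit}, $U$ has a pure vector of type $m=1$. Now apply Theorem \ref{thm:crit}.
\end{proof}

\section{Gelfand-Tsetlin bases and the list of parameters}

It remains to find the types of pure vectors in $\g$-modules. We use the Gelfand-Tsetlin bases for $\mathfrak{gl}_n$ and $\mathfrak{so}_n$, for which see \cite{Mo}. Besides the interlacing rules, we need only one feature of the formulas for the generators: a coefficient which moves one entry of a pattern by $1$ is non-zero whenever both patterns are admissible. For the classical types and $F_4$, weights are written in the usual orthonormal coordinates $\eps_i$.

Two remarks will be used repeatedly. First, by \eqref{eq:pure}, a pure vector is pure for every semisimple subalgebra generated by root vectors. So are its non-zero projections to the irreducible summands for that subalgebra. Second, the quadratic Casimir acts on $L[0]$ as $\sum_{\alpha>0}(\alpha,\alpha)C_\alpha$. So if $L_\Lambda$ has a pure vector of type $m$, then
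\begin{equation}\label{eq:cas}
(\Lambda,\Lambda+2\rho)=\sum_{\alpha>0}(\alpha,\alpha)\,m_\alpha(m_\alpha+1),
\end{equation}
for any normalization of the form. There is a partial converse.

\begin{lemma}\label{lem:ext}
Suppose that \eqref{eq:cas} holds, and that $0\neq u\in L_\Lambda[0]$ involves only spins $\leq m_\alpha$ for every root $\alpha$. Then $u$ is pure of type $m$.
\end{lemma}

\begin{proof}
The $C_\alpha$ are self-adjoint for an inner product invariant under the compact form of $\g$. We have $\langle C_\alpha u,u\rangle\leq m_\alpha(m_\alpha+1)\langle u,u\rangle$, and \eqref{eq:cas} forces equality for every $\alpha$.
\end{proof}

We begin with subalgebras of type $A_2$. Their non-self-dual constituents were used by Millson and Toledano Laredo \cite{MTL} to show that the $C_\alpha$ can act reducibly on $L[0]$. The next lemma also follows from their irreducibility theorem for $\mathfrak{sl}_3$.

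\begin{lemma}\label{lem:A2}
An irreducible $\mathfrak{sl}_3$-module with a pure vector of type $j$ is $S^{3j}\C^3$ or its dual.
\end{lemma}

\begin{proof}
Let the highest weight be $(a,b,c)$, with $a+b+c=0$. The patterns of weight zero have middle row $(l,-l)$, where $|b|\leq l\leq\min(a,-c)$. The corresponding vector $v_l$ has spin $l$ for $\alpha_1$. Thus the pure vector is $v_j$. The coefficient of $v_{l\pm1}$ in $C_{\alpha_2}v_l$ is a product of two Gelfand-Tsetlin coefficients, and is non-zero whenever $v_{l\pm1}$ exists. Hence $|b|=j=\min(a,-c)$, so $(a,b,c)$ is $(2j,-j,-j)$ or $(j,j,-2j)$.
\end{proof}

Let $\s\cong\mathfrak{sl}_3$ be a subalgebra of $\g$ generated by root vectors, and let $u$ be pure with spin $j\geq1$ for the roots of $\s$. By the lemma we can write
\[
u=u^++u^-,
\]
where $u^+$ and $u^-$ have weight zero and lie in the $\s$-isotypic components of $S^{3j}\C^3$ and of its dual. If $-1\in W$, then it exchanges these components. In that case $u^+$ and $u^-$ are both non-zero, and neither is pure for $\g$.

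\begin{lemma}\label{lem:sep}
Suppose $j\geq2$. Let $\beta$ be a root such that $e_\beta$ generates an $\s$-module of dimension $1$ or $3$. Then $C_\beta u^\pm=m_\beta(m_\beta+1)u^\pm$. If the roots of $\s$ are long, this applies to every root $\beta$ not in $\s$.
\end{lemma}

\begin{proof}
The element $y=C_\beta-m_\beta(m_\beta+1)$ of $U(\g)$ lies in a sum of trivial and adjoint $\s$-modules. So the highest weights occurring in $yu^+$ differ from $(2j,-j,-j)$ by a root or by zero. Likewise those in $yu^-$ differ from $(j,j,-2j)$ by a root or by zero. The difference $(j,-2j,j)$ has squared length $6j^2>8$, so no highest weight occurs in both. Since $yu^++yu^-=0$, both terms vanish.

If the roots of $\s$ are long, every other root pairs with their coroots to $0$ or $\pm1$. The remaining root vectors then span a sum of copies of $\C$, $\C^3$ and $(\C^3)^*$. Each weight vector in such a sum generates an irreducible submodule.
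\end{proof}

\begin{proposition}\label{prop:long}
In types $D_n$ $(n\geq4)$ and $E$, a pure vector has $m\leq1$. In type $G_2$ it has $m_l\leq1$. In type $C_n$ $(n\geq4)$ it has $m_s\leq1$.
\end{proposition}

\begin{proof}
In types $D$ and $E$ we may restrict to a subalgebra of type $D_4$. For $D_4$ and $G_2$, take $\s$ with long roots. For $C_n$, take $\s$ with simple roots $\eps_1-\eps_2$ and $\eps_2-\eps_3$. Then the root vector of $\eps_3-\eps_4$ generates a three-dimensional $\s$-module, and the later simple root vectors commute with $\s$.

If the spin for $\s$ were at least $2$, Lemma \ref{lem:sep} would show in each case that $u^+$ is pure. This is impossible, because $-1\in W$.
\end{proof}

\begin{proposition}\label{prop:A}
An irreducible $\mathfrak{sl}_n$-module $L_\Lambda$ with a pure vector of type $m\geq2$ is $S^{nm}\C^n$ or its dual.
\end{proposition}

\begin{proof}
This is clear for $n=2$, so let $n\geq3$. By Lemma \ref{lem:sep}, each of $u^\pm$ is pure or zero. After twisting by the Chevalley involution if necessary, we may assume $u=u^+$. Let the center of $\mathfrak{gl}_n$ act trivially.

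Since $S_n$ preserves $\C u$, the vector $u$ generates $S^{3m}\C^3$ under the subalgebra $\mathfrak{sl}_3$ on any three indices $a,b,c$. There it is the monomial $(y_ay_by_c)^m$, so
\[
E_{ab}E_{bc}u=(m+1)E_{ac}u,\qquad E_{ab}E_{ba}u=m(m+1)u .
\]
Put $\mathsf E=(E_{ab})$. Summing over $b$ shows that all entries of $(\mathsf E+m)(\mathsf E-(n-1)(m+1))$ kill $u$. Their span is stable under the adjoint action, so they kill $L_\Lambda$.

The eigenvalues of $\mathsf E$ are the numbers $\Lambda_i+n-i$ for which $\Lambda-\eps_i$ is dominant. Hence $\Lambda=(a^i,(-m)^{n-i})$, with $ia=(n-i)m$ and
\[
(n-1)(m+1)=a+n-i=(n-i)(m/i+1).
\]
The right side is strictly decreasing in $i$, so $i=1$.
\end{proof}

\begin{proposition}\label{prop:B2}
In types $B_n$, $C_n$ and $F_4$, a pure vector has type $(0,0)$, $(0,1)$, $(1,1)$ or $(1,2)$.
\end{proposition}

\begin{proof}
It suffices to treat an irreducible module $L_\Lambda$ over $\mathfrak{so}_5=\mathfrak{so}_4\oplus\mathfrak p$. Its $\mathfrak{so}_4$-constituents are the $(a,b)$ with $\Lambda_1\geq a\geq\Lambda_2\geq|b|$, each occurring once. The constituent $(a,b)$ has spins $(a\pm b)/2$ for the two positive long roots. With $j=m_l$, the pure vector $u$ therefore spans the zero weight space of $(2j,0)$.

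Embed $S^2\mathfrak p$ in $U(\mathfrak{so}_5)$ by symmetrization. The element $y=C_{\eps_1}-C_{\eps_2}$ spans the zero weight space of its summand $(2,0)$, and $yu=0$. For $\mathfrak{sl}_2$, the tensor product of zero weight vectors of spins $1$ and $j$ has a non-zero component of spin $j+1$, and also of spin $j-1$ if $j\geq1$. So $y\otimes u$ has a non-zero component in $(2j+2,0)$. If $j\geq1$, it also has non-zero components in $(2j,2)$ and $(2j-2,0)$.

Each of these constituents occurs exactly once in $\mathfrak p\otimes\mathfrak p\otimes(2j,0)$. If it occurs in $L_\Lambda$, the action map on it is the composition of two non-zero Gelfand-Tsetlin steps, and so is non-zero. Since $yu=0$, none of them occurs in $L_\Lambda$.

For $j=0$ this gives $\Lambda=(0,0)$ or $(1,0)$. For $j\geq1$ it gives $\Lambda_1\leq2j+1$ and $2j-2<\Lambda_2\leq1$. Then $j=1$, and $\Lambda=(2,1)$ or $(3,1)$. In these four cases \eqref{eq:cas} gives $m_s=0,1,1,2$ respectively.
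\end{proof}

To construct the sporadic vectors we use the Cartan product, which makes $\bigoplus_\Lambda L_\Lambda$ an integral domain. The product of vectors of spins $j$ and $j'$ involves only spins $\leq j+j'$.

\begin{proposition}\label{prop:G2}
In type $G_2$, the types of pure vectors are $(0,0)$, $(0,1)$, $(1,1)$, $(1,2)$ and $(1,3)$.
\end{proposition}

\begin{proof}
Let $\alpha_1$ be the short simple root. Put $\gamma=\alpha_1+\alpha_2$ and $\beta=2\alpha_1+\alpha_2$, so that $\theta=\beta+\gamma$ is the highest root. The long roots give a subalgebra $\s$ with fundamental weights $\beta,\gamma$, and $\g=\s\oplus\C^3\oplus(\C^3)^*$.

Let $u\in L_\Lambda$ be pure, with $\Lambda=a\omega_1+b\omega_2$. We know that $m_l\leq1$. Let $v$ be the highest weight vector, of weight $3m_l\beta$, in the $\s$-module generated by $u^+$. Here $u^+$ means $u$ if $m_l=0$.

The adjoint summand of $\C^3\otimes(\C^3)^*$ has highest weight vector $e_\beta\otimes e_\gamma$. A non-zero vector $y$ in its zero weight space acts on $L_\Lambda[0]$ as a combination of differences of the operators $C_\alpha$ with $\alpha$ short. So $yu=0$. The component of $yu$ with highest weight $3m_l\beta+\theta$ is the image of the Cartan product of $y$ and $u^+$. That product is non-zero, so the action map vanishes on the whole Cartan component. In other words, $e_\beta e_\gamma v=0$.

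The root vectors of $\alpha_2,\gamma,\beta,3\alpha_1+\alpha_2$ and $\theta$ span a Heisenberg algebra $\mathfrak n$ with center $\C e_\theta$. Put $w=e_\beta v$ if this is non-zero, and $w=v$ otherwise. Then $w$ is killed by four of these five root vectors, and the remaining one, which we call $e$, is $e_\beta$ or $e_\gamma$. Take $l$ maximal with $e^lw\neq0$. This vector is killed by $\mathfrak n$, so it lies in the module generated by the highest weight vector under the subgroup $SL_2$ of $\alpha_1$. Pairing its weight with $\theta^\vee$ gives
\[
a+2b\leq3m_l+1+l .
\]
For generic $g\in SL_2$, the vector $(\mathrm{Ad}(g)e_{\alpha_2})^lw$ is a non-zero multiple of $e^lw$. Hence $e_{\alpha_2}^lg^{-1}w$ has a non-zero component of weight $\Lambda$ for generic $g$. So $\Lambda-l\alpha_2$ is a weight, and $l\leq b$. We conclude that $a+b\leq3m_l+1$.

Equation \eqref{eq:cas} reads
\[
a^2+3ab+3b^2+5a+9b=9m_l(m_l+1)+3m_s(m_s+1).
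\]
For $m_l=0$ the left side is $0$, $6$ or $12$, so $m_s\leq1$. For $m_l=1$ it is one of
\[
0,6,14,24,36;\quad12,21,32,45;\quad30,42,56;\quad54,69;\quad84 .
\]
The only solutions are $m_s=1,2,3$, with $\Lambda=3\omega_1,4\omega_1,3\omega_2$ respectively.

We turn to existence. Proposition \ref{prop:wedge} and the list just found give pure vectors of type $(0,1)$ in $L_{\omega_1}$ and of type $(1,1)$ in $L_{3\omega_1}$. By Lemma \ref{lem:ext}, their Cartan product is pure of type $(1,2)$.

Finally, the Cartan cube $e_\beta^3\in L_{3\theta}$ generates an $\s$-module of highest weight $3\beta$. Let $z$ span its zero weight space, and put $u=z-s_1z$. Since $s_1$ exchanges $\beta$ and $\gamma$, we have $u\neq0$. The vector $u$ has spin one for the long roots, and $s_1u=-u$. So $W$ acts on it by the sign character, and all its spins are odd. The spins in $L_{3\theta}$ are at most $9/2$, so those of $u$ are at most $3$. By Lemma \ref{lem:ext}, $u$ is pure of type $(1,3)$.
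\end{proof}

\begin{proposition}\label{prop:BC}
Pure vectors of type $(1,2)$ exist in types $B_n$ $(n\geq2)$ and $C_3$.
\end{proposition}

\begin{proof}
\emph{Type $B_n$.} Identify $\g$ with $\Lambda^2\C^{2n+1}$. For a maximal isotropic subspace $I$ and $0\neq v\in I$, put $\mathfrak a=v\wedge I^\perp$. This subspace is conjugate to the abelian ideal of a Borel subalgebra with roots $\eps_1,\eps_1+\eps_2,\dots,\eps_1+\eps_n$. As in \cite{Ko}, $\Lambda^n\mathfrak a$ generates a summand $L_{(n,1,\dots,1)}$ of $\Lambda^n\g$. We claim that $\Lambda^n\h$ has non-zero projection to this summand. It suffices to choose $v$ and $I$ with $\mathfrak a\cap\h^\perp=0$.

The torus splits $\C^{2n+1}$ into $n$ orthogonal planes and a line. Choose an isotropic vector $v$ whose $n+1$ components are all non-isotropic, and let $S$ be the span of these components. Then $v\wedge w\in\h^\perp$ if and only if $w\in S$. Let $S'$ be a complement to $\C v$ in $S\cap v^\perp$; it is non-degenerate of dimension $n-1$. Let $I$ be the sum of $\C v$ and the graph of an anti-isometry from $S'$ into $S^\perp$. Then $I^\perp\cap S=\C v$, which proves the claim.

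Thus $L_{(n,1,\dots,1)}$ has a pure vector of type $(1,1)$. Multiply it by the zero weight vector of $\C^{2n+1}$, which is pure of type $(0,1)$. The product lies in $L_{(n+1,1,\dots,1)}$. For this weight and $m=(1,2)$, both sides of \eqref{eq:cas} equal $4n^2+2n$. So Lemma \ref{lem:ext} applies.

\emph{Type $C_3$.} Realize $L_{(4,4,4)}$ by polynomials on the big cell of the Lagrangian Grassmannian, that is, on symmetric $3\times3$ matrices $Z$. Its $\mathfrak{gl}_3$-constituents are the dominant $(a,b,c)$ with even entries between $-4$ and $4$, each occurring once. The element $w_0=-1$ acts on the zero weight space by $f(Z)\mapsto(\det Z)^4f(Z^{-1})$.

Let $H$ be the space of zero weight vectors of spin $2$ for $\eps_1-\eps_2$. By interlacing, $H$ is four-dimensional, with one line in each of
\[
(4,-2,-2),\qquad(2,2,-4),\qquad(2,0,-2),\qquad(4,0,-4).
\]
The element $w_0$ exchanges the first two lines. For $j=1,2$, the constituent $(2j,0,-2j)$ is spanned by the polynomials
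\[
f_j(y,z)=(\det Z)^{2-j}(y^TZy)^j(z^T\adj(Z)z)^j,\qquad y,z\in\C^3,\quad y^Tz=0,
\]
and $w_0f_j(y,z)=f_j(z,y)$. The zero weight component of $f_j(y,z)$ depends only on the products $y_iz_i$. Hence $w_0$ fixes the last two lines pointwise.

The $(-1)$-eigenspace of $w_0$ in $H$ is therefore a line $\C u$, contained in the sum of the first two constituents. The vector $u$ has spin $2$ for both short simple roots. The operator $C_{2\eps_3}$ preserves $H$ and commutes with $w_0$, so it preserves $\C u$. Thus $u$ is pure with $m_s=2$. Equation \eqref{eq:cas} reads $96=12m_l(m_l+1)+72$, so $m_l=1$.
\end{proof}

\begin{proposition}\label{prop:F4}
There is no pure vector of type $(1,2)$ in type $F_4$.
\end{proposition}

\begin{proof}
Suppose that $u$ is one, and restrict along $F_4\supset\mathfrak{so}_9\supset\mathfrak{so}_8$. By \eqref{eq:cas}, a highest weight $\mu$ of $\mathfrak{so}_8$ occurring in $u$ has $|\mu+\rho|^2=62$. Its entries are integers, so $\mu$ is one of
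\[
(4,1,1,0),\qquad(3,2,2,1),\qquad(3,2,2,-1),\qquad(3,3,0,0).
\]
A highest weight $\Lambda$ of $\mathfrak{so}_9$ occurring in $u$ has $\sum_i\Lambda_i(\Lambda_i+9-2i)=72$. No such $\Lambda$ interlaces $(3,2,2,1)$. Indeed, the four summands would lie in $\{30,44,60,\dots\}$, $\{14,24\}$, $\{10\}$ and $\{2,6\}$. The Weyl group of $F_4$ preserves $\C u$ and permutes the first three weights $\mu$ transitively, by triality. So only $\mu=(3,3,0,0)$ occurs. Interlacing now leaves $\Lambda=(3,3,3,0)$ and $\Lambda=(4,3,1,0)$. We may therefore replace $u$ by a pure vector of type $(1,2)$ in one of these two $\mathfrak{so}_9$-modules, lying in its constituent $L_\mu$.

We first identify this vector inside $L_\mu\subset S^3\mathfrak{so}_8$. It is anti-invariant under the Weyl group of $D_4$. The zero weight space of $S^3\mathfrak{so}_8$ has three parts: $S^3\h$, the span of the $he_\alpha f_\alpha$ with $h\in\h$, and the span of the $e_\alpha e_\beta e_\gamma$ with $\alpha+\beta+\gamma=0$. The first has no anti-invariants, by degree. Neither does the second, since four mutually orthogonal reflections fix $e_\alpha f_\alpha$ and cannot all negate a non-zero $h$. The third has at most one up to scale, since the Weyl group is transitive on such triples.

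Write $\C^9$ as the orthogonal sum of four planes, with projectors $\pi_1,\dots,\pi_4$, and a line spanned by a unit vector $z$. For a skew-symmetric matrix $X$, put $J_{ijl}(X)=\Tr(\pi_iX\pi_jX\pi_lX)$. This is alternating in $i,j,l$ and invariant under the orthogonal group of each plane. So the anti-invariant is the cubic form
\[
J=J_{123}-J_{124}-J_{234}-J_{314}.
\]
We use the same letter for its polarization.

Now realize $\mathfrak{so}_9$-modules by functions on the irreducible variety of triples $(v_1,v_2,v_3)$ spanning an isotropic three-dimensional subspace. Put $X=v_1\wedge v_2$ and $\Omega=v_1\wedge v_2\wedge v_3$, and let $Y$ be the contraction of $\Omega$ with $z$. The maps
\[
G\mapsto G(Y,Y,Y),\qquad G\mapsto(v_1,z)\,G(X,X,Y)
\]
send $L_\mu$ to $L_{(3,3,3,0)}$ and $L_{(4,3,1,0)}$ respectively. They are $\mathfrak{so}_8$-equivariant. They are non-zero, because the highest weight vector of $L_\mu$ is the cube of a linear form. So $u$ is a multiple of the image of $J$.

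In the first case, lift the reflection in $\eps_4$ to the map that negates $z$ and reflects the fourth plane. It sends $J(Y,Y,Y)$ to its negative. This is impossible for spin $2$.

In the second case, let $e$ be the root vector of $\eps_4$. It acts only on the fourth plane and $\C z$, and $y=ez$ is isotropic. The operator $e^4$ kills $z\otimes z$, and sends $z\otimes z\otimes\pi_4$ to a non-zero multiple of $y^{\otimes4}$. Since $\Omega(y,y,\cdot)=0$, we find that $e^4u$ is a non-zero multiple of
\[
(v_1,y)\sum_{(i,j)=(1,2),(2,3),(3,1)}\Omega(y,\pi_iXy,\pi_jXy).
\]
The first factor is a non-zero function. To test the second, choose orthonormal bases $a_i,b_i$ of the planes, and let $c_1,c_2,c_3$ be the cube roots of unity. Take $v_1=\sum_{i\leq3}c_ia_i$ and $v_3=a_1+a_2+a_3+\sqrt{-3}\,b_1$. Take $v_2$ isotropic in the fourth plane, with $(v_2,y)=1$. Then $Xy=\pm v_1$, and the sum equals $\pm\prod_{i<j}(c_i-c_j)\neq0$. So $e^4u\neq0$, which is again impossible for spin $2$.
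\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:crit} and Proposition \ref{prop:limit}, a family with parameter $k$ exists if and only if some $\g$-module has a pure vector of type $k-1$.

The trivial module and Proposition \ref{prop:wedge} give $m=0$, $m=1$ and $m=(0,1)$ in every type where these make sense. In type $A$, the modules $S^{nm}\C^n$ give all $m$, and Proposition \ref{prop:A} gives the last assertion of the theorem. Proposition \ref{prop:long} settles types $D$ and $E$, and Proposition \ref{prop:G2} settles $G_2$.

In the remaining types, Proposition \ref{prop:B2} leaves only $m=(1,2)$ undecided. It occurs for $B_n$ and $C_3$ by Proposition \ref{prop:BC}. It does not occur for $C_n$ with $n\geq4$ by Proposition \ref{prop:long}, nor for $F_4$ by Proposition \ref{prop:F4}.
\end{proof}

\begin{remark}
By \eqref{eq:T}, the pure vectors are exactly the common eigenvectors of the operators $T_i$ in $U[0]$. So Theorem \ref{thm:class} also lists all one-dimensional representations of the braid group that occur as subrepresentations of zero weight spaces of finite-dimensional $U_q(\g)$-modules.
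\end{remark}

\end{document}
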